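\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonlinearity of random polynomials]{Nonlinearity of random polynomials\\of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The distance from a random Boolean function in $n$ variables to the polynomials of degree at most $r$ is known to be $2^{n-1}-\Theta(n^{r/2}2^{n/2})$. We prove that, for every fixed $r\ge2$, the same holds for a random polynomial of degree only $r+1$. Its correlation with the polynomials of lower degree is therefore $\Theta(n^{r/2}2^{-n/2})$, where Ben-Eliezer, Hod, and Lovett had shown $2^{-\Omega(n/r)}$. For random polynomials of any degree at least $r+2$, and in particular for random Boolean functions, we find the limit distribution of the distance. It is a Gumbel law that does not depend on the degree. The main ingredient is a bound for the number of words of small weight in Reed-Muller codes of constant minimum distance.
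\end{abstract}

\maketitle

\section{Introduction and Results}

Every \emph{Boolean function} $f:\F_2^n\to\F_2$ is given by a unique multilinear polynomial over $\F_2$. The functions whose polynomial has degree at most $r$ form the \emph{Reed-Muller code} $\RM(r,n)$, and the Hamming distance from $f$ to this code is the \emph{$r$-th order nonlinearity} $N_r(f)$. We work with the \emph{gap}
\[
G_r(f)=2^{n-1}-N_r(f)=\frac12\max_{g\in\RM(r,n)}\;\sum_{x\in\F_2^n}(-1)^{f(x)+g(x)}.
\]
Functions with a small gap are sought in cryptography, because they resist approximation attacks, and in coding theory, because they bound the covering radius of $\RM(r,n)$ from below (see~\cite{Car2021}). In complexity theory, $2^{1-n}G_r(f)$ is called the \emph{correlation} of $f$ with polynomials of degree $r$.

Throughout, $r$ is fixed and $n$ grows. Schmidt~\cite{Sch} proved that a uniformly random Boolean function satisfies
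\begin{equation}
G_r(f)\sim\sqrt{2^{n-1}\tbinom nr\log2}\quad\text{almost surely}. \label{eqn:schmidt}
\end{equation}
The upper bound goes back to Carlet~\cite{Car2006}, and the cases $r=1$ and $r=2$ to Rodier~\cite{Rod} and Dib~\cite{Dib}. For $r\ge2$, no functions with a gap of smaller order are known.

A uniformly random function takes $2^n$ bits to describe, so one would like to know whether much simpler functions are equally nonlinear. The least degree for which $N_r(f)$ can be nonzero is $r+1$. Ben-Eliezer, Hod, and Lovett~\cite{BHL} showed that a random polynomial of this degree has gap at most $2^{(1-\alpha/(r+1))n}$, where $\alpha>0$ is an absolute constant. We prove that its gap in fact has the same order as in~\eqref{eqn:schmidt}, even after an arbitrary function is added.

\begin{theorem}
\label{thm:main}
For each $r\ge2$, there are constants $c,C>0$ such that the following holds for all sufficiently large $n$. Let $h$ be any Boolean function on $\F_2^n$, and let $f$ be uniformly distributed on $h+\RM(r+1,n)$. Then, with probability at least $1-2^{-cn}$,
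\[
c\,n^{r/2}\,2^{n/2}\le G_r(f)\le C\,n^{r/2}\,2^{n/2}.
\]
\end{theorem}

For example, almost every cubic has second order nonlinearity $2^{n-1}-\Theta(n2^{n/2})$. In general, the relative covering radius of $\RM(r,n)$ in $\RM(r+1,n)$ is at least $2^{n-1}-Cn^{r/2}2^{n/2}$ (see~\cite{KGP} for a recent computation of such a radius). The theorem is false for $r=1$, since for even $n$ a positive proportion of the quadratics have gap $2^{n/2-1}$.

With one more degree, we obtain the constant in~\eqref{eqn:schmidt} and also the fluctuations.

\begin{theorem}
\label{thm:gumbel}
Let $r\ge1$ and write $K_n=\big(\binom n0+\cdots+\binom nr\big)\log2$. For each $n$, let $d_n\ge r+2$, let $h_n$ be any Boolean function on $\F_2^n$, and let $f_n$ be uniformly distributed on $h_n+\RM(d_n,n)$. Then, for every real $x$,
\[
\lim_{n\to\infty}\Pr\bigg[\frac{G_r(f_n)^2}{2^{n-1}}\le K_n-\tfrac12\log(4\pi K_n)+x\bigg]=\exp(-e^{-x}).
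\]
\end{theorem}

Thus~\eqref{eqn:schmidt} holds in probability for random polynomials of degree $r+2$. The case $d_n=n$ is that of a uniformly random function. There Litsyn and Shpunt~\cite{LitShp} obtained refined estimates for $r=1$, and the limit law appears to be new for all $r\ge2$. We do not determine the constant for degree $r+1$, and we do not decide whether there are functions with gap $o(n^{r/2}2^{n/2})$ when $r\ge2$.

The proof of~\eqref{eqn:schmidt} uses the independence of the values of $f$, whereas the values of a random polynomial of degree $d$ are only $(2^{d+1}-1)$-wise independent. Tail bounds for the bias of such a polynomial were given in~\cite{BHL}, \cite{KLP}, and~\cite{SS}. Some of these allow $d$ to grow, but to our knowledge none is strong enough for our purpose when the bias is within a power of $n$ of $2^{-n/2}$. We reach this range through the dual code $\RM(d,n)^\perp=\RM(n-d-1,n)$.

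\begin{theorem}
\label{thm:count}
For each $d\ge3$, there is a constant $\gamma\in(0,1)$ such that, for all sufficiently large $n$ and all $w$ with $1\le w\le\gamma n^{d-1}$, the number $A_w$ of words of weight $w$ in $\RM(d,n)^\perp$ satisfies
\[
A_w\le 2^{(1/2-\gamma)nw}+2^{-\gamma n^{d-1}}\big(2^n/w\big)^{w/2}.
\]
\end{theorem}

Section~\ref{sec:forms} contains two lemmas on multilinear forms. In Section~\ref{sec:RM}, we use them to show that, with few exceptions, the support of a word of small weight falls largely into pairs of points that agree modulo a subspace of small dimension. This gives Theorem~\ref{thm:count}. In Section~\ref{sec:LD}, we deduce that the bias of a random polynomial has Gaussian large deviations, and in Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:gumbel}. We write $N=2^n$ throughout.

\section{Some results on multilinear forms}
\label{sec:forms}

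Vector spaces in this section are finite and over $\F_2$. Random vectors are uniform and independent unless we say otherwise.

Let $F:V_1\times\cdots\times V_j\to W$ be affine in each argument, and let $F_0$ be its $j$-linear part. An affine map has no more zeros than its linear part. Applying this to one argument after another gives
\begin{equation}
\Pr[F=0]\le\Pr[F_0=0]. \label{eqn:affine}
\end{equation}
The \emph{bias} of a $j$-linear form $\Psi$ on a space $L$ is
\[
\bias\Psi=\E\big[(-1)^{\Psi(g_1,\dots,g_j)}\big]=\Pr\big[\Psi(\,\cdot\,,g_2,\dots,g_j)=0\big].
\]
Its negative logarithm is the analytic rank of Gowers and Wolf~\cite{GW}. A bilinear form of rank $\rho$ has bias $2^{-\rho}$. Restriction to a subspace does not decrease the bias~\cite{Lov}, as one sees by fixing the cosets of $g_2,\dots,g_j$ and using~\eqref{eqn:affine}. For a diagonal form, independence of the coordinates gives
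\begin{equation}
\bias\Big(\sum_{i\in I}g_{1,i}\cdots g_{j,i}\Big)=(1-2^{1-j})^{\abs I}\le2^{-2^{1-j}\abs I}. \label{eqn:diagonal}
\end{equation}

Our first lemma says that forms of small bias are very unlikely to vanish on a random grid.

\begin{lemma}
\label{lem:grid}
Let $j,s\ge1$ and $m\ge2$ be integers and let $R\ge2^{j+2}$. Let $\cU$ be an $s$-dimensional space of $j$-linear forms on $L$ whose nonzero elements have bias at most $2^{-R}$. Let each of $Z_1,\dots,Z_j$ be a list of $m$ random vectors of $L$. Then the probability that all forms in $\cU$ vanish on $Z_1\times\cdots\times Z_j$ is at most
\[
j\cdot2^{-16^{1-j}\,m\min(R,\,sm^{j-1})}.
\]
\end{lemma}
\begin{proof}
For $j=1$, the probability is $2^{-ms}$. Let $j\ge2$ and use induction. Put
\[
s'=\min(s,\lfloor R/8\rfloor),\qquad b=\min(\lfloor m/2\rfloor,\lfloor R/(8s')\rfloor).
\]
Then $\min(R,sm)/16\le s'b\le R/8$. Replace $\cU$ by a subspace of dimension $s'$.

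We go through the list $Z_1$ and build a space $\cV$ of $(j-1)$-linear forms, starting from $\cV=\{0\}$. A vector $z$ is accepted if
\[
\bias(\Psi(z,\cdot)+\Theta)\le2^{-R/2}\quad\text{for all nonzero $\Psi\in\cU$ and all $\Theta\in\cV$},
\]
and rejected otherwise. When $z$ is accepted, we adjoin the forms $\Psi(z,\cdot)$ to $\cV$, which raises its dimension by $s'$. We stop after $b$ acceptances.

By averaging over $z$ first, we see that $\E[\bias(\Psi(z,\cdot)+\Theta)]\le\bias\Psi$. There are at most $2^{R/8}$ pairs $(\Psi,\Theta)$. By Markov's inequality, each vector is therefore rejected with conditional probability at most $2^{-3R/8}$. If there are fewer than $b$ acceptances, then there are at least $m/2$ rejections. This has probability at most $2^m2^{-3Rm/16}\le2^{-Rm/8}$.

Otherwise $\cV$ has dimension $s'b$, its nonzero elements have bias at most $2^{-R/2}$, and the event in the lemma forces $\cV$ to vanish on $Z_2\times\cdots\times Z_j$. Since $\min(R/2,s'bm^{j-2})\ge\min(R,sm^{j-1})/16$, the induction hypothesis completes the proof.
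\end{proof}

Now fix $d\ge3$ and consider the form
\[
\Phi(g_1,\dots,g_d)=\sum_{i=1}^wg_{1,i}\cdots g_{d,i}
\]
on $\F_2^w$. If the coordinates are divided into pairs, then the vectors that are constant on each pair form a space of dimension $w/2$ on which $\Phi$ vanishes. The next lemma is an approximate converse. Exact statements of this kind follow from Kneser's theorem for products of codes, due to Mirandola and Z\'emor~\cite{MZ}.

\begin{lemma}
\label{lem:pairs}
For every $\delta>0$, there exist $\eta>0$ and $w_0$ with the following property. Let $w\ge w_0$ and let $L$ be a subspace of $\F_2^w$ with
\[
\dim L\ge(1/2-\eta)w\quad\text{and}\quad\bias(\Phi|_L)\ge2^{-\eta w}.
\]
Then there are $p\ge(1/2-\delta)w$ disjoint pairs of coordinates $\{i_k,j_k\}$ such that the map $D:L\to\F_2^p$, given by $D(g)_k=g_{i_k}+g_{j_k}$, has rank at most $\delta w$.
\end{lemma}
\begin{proof}
It suffices to take a sequence of spaces with $w\to\infty$, $\dim L\ge w/2-o(w)$, and $\bias(\Phi|_L)\ge2^{-o(w)}$, and to find $w/2-o(w)$ pairs for which $D$ has rank $o(w)$.

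We identify vectors with their supports, so that coordinatewise products are intersections. For a subspace $K$ of $L$ and a set $S$ of coordinates, let $\rk_K(S)$ be the dimension of the projection of $K$ onto $S$. Call $S$ \emph{independent for $K$} if $\rk_K(S)=\abs S$. The matroid union theorem~\cite[Section~11.3]{Oxl} states that the largest union of two independent subsets of a set $T$ has size
\begin{equation}
\min_{S\subseteq T}\big(\abs T-\abs S+2\rk_K(S)\big). \label{eqn:union}
\end{equation}
Write $\varphi(S)=\rk_L(S)-\abs S/2$. This function is submodular, and it changes by at most $1/2$ when one element is added to $S$.

\emph{Step 1: two large independent sets.} We begin with a claim. Let $B$ and $B'$ be disjoint and independent for a subspace $K$ of $L$, and suppose that $K$ vanishes on all but $o(w)$ of the other coordinates. Then
\begin{equation}
\abs B\le\abs{B'}+o(w). \label{eqn:balance}
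\end{equation}
To see this, let $g$ be the product of $d-2$ random vectors of $K$, and let $\rho$ be the rank of the bilinear form $\sum_{i\in g}x_iy_i$ on $K$. Then $\bias(\Phi|_K)=\E[2^{-\rho}]$. The projection of $K$ onto $g$ has an orthogonal complement of dimension $\abs g-\rk_K(g)$, so
\begin{equation}
\rho\ge2\rk_K(g)-\abs g\ge\abs{g\cap B}-\abs{g\cap B'}-o(w). \label{eqn:rank}
\end{equation}
Each of $\abs{g\cap B}$ and $\abs{g\cap B'}$ is binomial with success probability $2^{2-d}$. If~\eqref{eqn:balance} failed, then Hoeffding's inequality would give $\bias(\Phi|_K)\le2^{-\Omega(w)}$ along a subsequence. This contradicts $\bias(\Phi|_K)\ge\bias(\Phi|_L)$.

Let $S_0$ minimise $\varphi$, let $T$ be its complement, and let $K$ consist of the vectors of $L$ that vanish on $S_0$. For $S\subseteq T$, minimality gives
\[
\rk_K(S)=\rk_L(S_0\cup S)-\rk_L(S_0)\ge\abs S/2.
\]
By~\eqref{eqn:union}, $T$ is a disjoint union of two sets that are independent for $K$, and we may take the first to have size $\dim K$. Then~\eqref{eqn:balance} gives
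\[
o(w)\ge2\dim K-\abs T=2\dim L-w-2\varphi(S_0).
\]
Hence $\varphi(S)\ge-o(w)$ uniformly in $S$.

Now~\eqref{eqn:union}, applied to $L$, gives disjoint sets $B$ and $B'$ that are independent for $L$ and have total size $w-o(w)$. We may assume that $\abs B=\dim L$, so that the projection from $L$ to $\F_2^B$ is bijective. By~\eqref{eqn:balance}, both sets have size $w/2+o(w)$.

\emph{Step 2: many vectors with small $\varphi$.} Let $g$ be a random vector of $L$, and let $h$ be the product of $d-3$ further random vectors of $L$ (the all-ones vector if $d=3$). By the first inequality in~\eqref{eqn:rank}, we can choose $\theta=o(1)$ with $\theta\ge w^{-1/2}$ such that
\[
\varphi\ge-\theta w\quad\text{and}\quad\Pr[\varphi(gh)\le\theta w]\ge2\cdot2^{-\theta w}.
\]
Let $\cG$ be the set of $g\in L$ for which $\Pr_h[\varphi(gh)\le\theta w]\ge2^{-\theta w}$. It has density at least $2^{-\theta w}$ in $L$.

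Fix $g\in\cG$ and take $J=\lfloor\theta^{-1/2}\rfloor$ independent copies $h_1,\dots,h_J$ of $h$. With probability at least $2^{-\theta^{1/2}w}$, we have $\varphi(gh_l)\le\theta w$ for all $l$. The number of elements of $B$ lying in no $h_l$ is binomial with mean $o(w)$. It exceeds its mean by $\theta^{1/8}w$ with probability at most $\exp(-2\theta^{1/4}w)$, and the same is true for $B'$. Hence there is a choice of $h_1,\dots,h_J$ that covers all but $o(w)$ coordinates and has $\varphi(gh_l)\le\theta w$ for all $l$. By submodularity,
\[
\varphi(g)\le\varphi(gh_1\cup\cdots\cup gh_J)+o(w)\le2J\theta w+o(w)=o(w).
\]
Using submodularity again, we find that $\varphi(g\cap g')\le o(w)$ uniformly for $g,g'\in\cG$.

If $\varphi(S)\le o(w)$, then both $\abs{S\cap B}$ and $\abs{S\cap B'}$ are at most $\abs S/2+o(w)$, so they differ by $o(w)$. Applying this to $g$, $g'$, and $g\cap g'$, we obtain
\begin{equation}
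\dist(g|_{B'},g'|_{B'})=\dist(g|_B,g'|_B)+o(w)\quad\text{for all $g,g'\in\cG$}, \label{eqn:isometry}
\end{equation}
where $\dist$ is the Hamming distance.

\emph{Step 3: the pairs.} For $x\in\F_2^B$, choose $g(x)\in\cG$ whose restriction to $B$ is nearest to $x$, and let $\tau(x)$ be the restriction of $g(x)$ to $B'$. The function $\dist(x,g(x)|_B)$ is $1$-Lipschitz and vanishes with probability at least $2^{-\theta w}$. By the bounded differences inequality~\cite[Lemma~1.2]{McD}, its mean is $o(w)$. So~\eqref{eqn:isometry} implies that
\begin{equation}
\E[\dist(\tau(x),\tau(x'))]=\E[\dist(x,x')]+o(w) \label{eqn:coupling}
\end{equation}
for every coupling of two uniform vectors $x$ and $x'$.

Let $W_l$ be the Fourier weight of $(-1)^{\tau(x)_j}$ on level $l$, averaged over $j\in B'$. Thus $\sum_lW_l=1$. Let $x'$ arise from $x$ by flipping each bit with probability $(1-\xi)/2$. Then~\eqref{eqn:coupling} becomes $\sum_l\xi^lW_l=\xi+o(1)$. With $\xi=0$ we get $W_0=o(1)$, and with $\xi=1/2$ we then get $W_1=1-o(1)$.

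The theorem of Friedgut, Kalai, and Naor~\cite{FKN} states that a $\pm1$-valued function with weight $1-\e$ on level one agrees with a coordinate or its negative outside a set of density $O(\e)$. So there are $i(j)\in B$ and $b_j\in\F_2$ such that the map $\sigma(x)_j=x_{i(j)}+b_j$ satisfies $\E[\dist(\tau(x),\sigma(x))]=o(w)$.

Let $I$ be the set of all $i(j)$, and let $x'$ arise from $x$ by flipping the bits in $B\setminus I$. Then $\sigma(x)=\sigma(x')$, and~\eqref{eqn:coupling} gives $\abs{B\setminus I}=o(w)$. Pair each $i\in I$ with one $j$ satisfying $i(j)=i$. This gives $w/2-o(w)$ disjoint pairs. Let $b$ be the vector of the corresponding $b_j$. Then
\[
\dist(D(g(x)),b)\le\dist(x,g(x)|_B)+\dist(\tau(x),\sigma(x)),
\]
and the right-hand side is $o(w)$ for at least half of all $x$. A Hamming ball of radius $o(w)$ has $2^{o(w)}$ elements. Hence these $x$ give $2^{\abs B-o(w)}$ different vectors $g(x)$, on which $D$ takes only $2^{o(w)}$ values. Since $\dim L=\abs B$, the rank of $D$ is $o(w)$.
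\end{proof}

\section{Words of small weight in Reed-Muller codes}
\label{sec:RM}

Here we prove Theorem~\ref{thm:count}. We fix $d\ge3$. All constants depend only on $d$, and $n$ is sufficiently large.

Call a tuple $X=(x_1,\dots,x_w)$ of distinct points of $\F_2^n$ \emph{null} if
\[
P(x_1)+\cdots+P(x_w)=0\quad\text{for all $P\in\RM(d,n)$}.
\]
There are $w!\,A_w$ null tuples of length $w$, and none if $w$ is odd. We also regard $X$ as a $w\times n$ matrix.

For $y\in\F_2^m$, let $v(y)$ be the vector of values at $y$ of all monomials of degree at most $d-1$. For a $w\times m$ matrix $Y$ with rows $y_i$, write
\[
L(Y)=\{g\in\F_2^w:g_1v(y_1)+\cdots+g_wv(y_w)=0\}.
\]
If $X$ is null and $Y$ consists of some of its columns, then every column of $X$ belongs to $L(Y)$.

We use the following consequence of Wei's theorem on generalised Hamming weights~\cite{Wei}: the vectors $v(y)$ of any $2^j$ distinct points span a space of dimension at least $\binom j0+\cdots+\binom j{d-1}$. This fact was applied to random polynomials in~\cite{BHL} and to random sets of points in~\cite{ASW}. Since $\binom j{d-1}\ge(j/(d-1))^{d-1}$ for $j\ge d-1$, it implies that
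\begin{equation}
\abs{\{y:v(y)\in W\}}\le2^{dw^{1/(d-1)}}\quad\text{for every space $W$ with $\dim W\le w$}. \label{eqn:closure}
\end{equation}

Given a null tuple $X$ and a subspace $A$ of $\F_2^n$, let $X/A$ be the set of cosets of $A$ that contain an odd number of points of $X$. In any order, it is a null tuple in $\F_2^n/A$. Call $X$ \emph{reducible} if there is an $A$ with
\[
\dim A\le10w/n^{d-2}\quad\text{and}\quad\abs{X/A}\le3w/4,
\]
and \emph{irreducible} otherwise.

\begin{lemma}
\label{lem:irreducible}
There are $\e,\gamma_0>0$ such that, for $1\le w\le\e n^{d-1}$, the number of irreducible null tuples of length $w$ in $\F_2^n$ is at most $N^{(1/2-\gamma_0)w}$.
\end{lemma}
\begin{proof}
Put
\[
c_1=\frac{16^{2-d}}{2d}\min\big(2^{-d-3},(2d)^{2-d}\big),\qquad\delta=c_1/6.
\]
Take $\eta$ and $w_0$ from Lemma~\ref{lem:pairs}. We may assume that $\eta\le\delta$, and that $w_0$ is large enough for the applications of Lemma~\ref{lem:grid} below. Put $\eta'=16^{1-d}\eta/(4d)$ and $q=\lceil8/\eta'\rceil$. Finally, let $\e$ be sufficiently small in terms of these constants.

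Suppose first that $w<w_0$. The columns of a null tuple, together with the all-ones vector, span a space $K$ in which the product of any two vectors is orthogonal to $K$. In particular, $K\subseteq K^\perp$. If equality held, then $K$ would be an algebra that contains the constants and separates the coordinates. This would force $K=\F_2^w$, which is absurd. So $\dim K\le w/2-1$, and there are at most $2^{w^2}N^{w/2-1}$ null tuples. This suffices when $\gamma_0\le1/(2w_0)$.

Now let $w\ge w_0$. Divide the $n$ columns into $q$ blocks of width at most $\lceil n/q\rceil$. Consider first the tuples in which every block $Y$ has $\dim L(Y)\ge(1/2+\eta')w$. In such a block, the vectors $v(y_i)$ have rank at most $(1/2-\eta')w$. Choose the positions and the rows of a basis, and apply~\eqref{eqn:closure} to the other rows. The number of these tuples is then at most
\[
N^{(1/2-\eta')w}\big(2^w\,2^{d\e^{1/(d-1)}nw}\big)^q\le N^{(1/2-\eta'/2)w}.
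\]

For any other null tuple, all columns lie in a space $L=L(Y)$ of dimension at most $(1/2+\eta')w$, where $Y$ is one of the blocks. The number of possible spaces is at most $q2^{\lceil n/q\rceil w}\le N^{\eta'w/4}$. It therefore suffices to show that, for each such $L$, at most $dN^{(1/2-\eta')w}$ irreducible null tuples have all their columns in $L$. This is clear if $\dim L\le(1/2-\eta)w$. Write $m=\lfloor n/d\rfloor$, so that $m\ge n/(2d)$.

Suppose that $\bias(\Phi|_L)\le2^{-\eta w}$. In a null tuple, $\Phi$ vanishes on the grid formed by $d$ disjoint groups of $m$ columns. Apply Lemma~\ref{lem:grid} with $j=d$, $s=1$, and $R=\eta w\le m^{d-1}$. The number of null tuples is at most
\[
N^{\dim L}\cdot d\,N^{-2\eta'w}\le dN^{(1/2-\eta')w}.
\]

In the remaining case, Lemma~\ref{lem:pairs} supplies $p\ge(1/2-\delta)w$ pairs $\{i_k,j_k\}$. Write $z_k=x_{i_k}$ and $a_k=x_{i_k}+x_{j_k}$. Every column of the matrix with rows $a_k$ lies in $D(L)$, so there are at most $N^{\delta w}$ choices for $(a_1,\dots,a_p)$. There are at most $N^{2\delta w}$ choices for the unpaired points. Fix choices that occur in some irreducible null tuple. We shall show that uniformly random $z_1,\dots,z_p\in\F_2^n$ complete them to a null tuple with probability at most $dN^{-c_1w}$. The number of tuples is then at most $dN^{(1/2+3\delta-c_1)w}$, which is small enough.

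Call a linear functional $\ell$ on $\F_2^n$ \emph{light} if $\ell(a_k)=1$ for fewer than $p/8$ indices $k$. Put $s=\lceil w/n^{d-2}\rceil$. We claim that there is an $s$-dimensional space $U$ of functionals in which only zero is light. For $s=1$, this follows by averaging, because all $a_k$ are nonzero.

If $s\ge2$, then $5s\le10w/n^{d-2}$. A subspace $A$ that contains $a_k$ for at least half of the indices has $\abs{X/A}\le w-p\le3w/4$, so its dimension exceeds $5s$ by irreducibility. Sample $5s$ of the vectors $a_k$ with replacement. Each lies outside the span of the earlier ones with probability at least $1/2$. Hence a random $\ell$ vanishes on the sample with probability at most $(3/4)^{5s}$. A fixed light $\ell$ vanishes on it with probability at least $(7/8)^{5s}$. So the proportion of light functionals is at most $(6/7)^{5s}<2^{-s}$. With positive probability, $s$ random functionals therefore have no nontrivial linear combination that is light. This proves the claim.

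Choose coordinates on $\F_2^n$ so that $U$ is spanned by the first $s$ of them. Among the others, choose $d-1$ disjoint groups of $m$ coordinates, which is possible since $s\le\e n+1$. Condition on all coordinates of the $z_k$ outside these groups. Consider the polynomials $P(x)=\ell(x)x_{e_1}\cdots x_{e_{d-1}}$, where $\ell\in U$ and $e_l$ belongs to the $l$-th group. For a null tuple, each sum
\[
\sum_{k=1}^p\big(P(z_k)+P(z_k+a_k)\big)
\]
has a value prescribed by the unpaired points. This sum is affine in each of the $d-1$ groups of columns, and its $(d-1)$-linear part is
\[
\sum_{k=1}^p\ell(a_k)\,z_{k,e_1}\cdots z_{k,e_{d-1}}.
\]
For $\ell\ne0$, this is a diagonal form with at least $p/8\ge w/32$ terms. By~\eqref{eqn:diagonal}, its bias is at most $2^{-R}$ with $R=2^{-d-3}w$. Also $sm^{d-2}\ge(2d)^{2-d}w$. Hence~\eqref{eqn:affine} and Lemma~\ref{lem:grid} with $j=d-1$ bound the probability by $dN^{-c_1w}$, as required.
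\end{proof}

It remains to count the reducible tuples. For these we cannot save a factor $N^{\Omega(w)}$, so the count must be more precise.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\gamma$ be sufficiently small, and let $X$ be a reducible null tuple of length $w\le\gamma n^{d-1}$. The subspace that reduces $X$ is nonzero, because the points are distinct. So $w\ge n^{d-2}/10$.

Pass to the quotient, and repeat for as long as the resulting tuple is nonempty and reducible in the current quotient space. Each step multiplies the length by at most $3/4$. While the ambient dimension is at least $n/2$, the total loss of dimension is therefore at most
\[
C_1w/n^{d-2},\quad\text{where $C_1=40\cdot2^{d-2}$}.
\]
This is at most $C_1\gamma n$, so the dimension never falls below $n/2$. We end with a subspace $A$ of dimension $a\le C_1w/n^{d-2}$ such that $X/A$ is empty or irreducible, of size $w'\le3w/4$.

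Single out one point of $X$ in each coset of $X/A$. The other points can be divided into $p=(w-w')/2\ge w/8$ pairs, each within one coset of $A$. Since $d\ge3$, there are at most $N^{C_1w/n^{d-2}}\le2^{C_1w}$ choices for $A$. There are at most $2^ww^{w/2}$ ways to divide the indices into singles and pairs. Fix these choices. Put $m=n-a$ and choose coordinates in which the quotient map is the projection onto the first $m$ coordinates.

By Lemma~\ref{lem:irreducible}, there are at most $2^{(1/2-\gamma_0)mw'}$ choices for the projections $y_1,\dots,y_{w'}$ of the singles. Fix these too. Let $z=(z_1,\dots,z_p)$ list the projections of the pairs, and let $p-\nu(z)$ be the rank of $v(z_1),\dots,v(z_p)$. If $Y$ consists of the first $m$ columns of $X$, then
\[
\dim L(Y)\le w-(p-\nu(z))=w'+p+\nu(z).
\]
Each of the last $a$ columns lies in $L(Y)$. Call $z$ \emph{admissible} if it occurs in a null tuple with the choices made so far. The number of ways to complete the tuple is then at most
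\begin{equation}
2^{mp}\,2^{a(w'+p)}\,\E\big[2^{a\nu(z)}\,\mathbf 1_{z\text{ admissible}}\big], \label{eqn:lifts}
\end{equation}
where $z$ is uniform.

Expose the $z_k$ one at a time. By~\eqref{eqn:closure}, for small $\gamma$,
\[
\E\big[4^{a\nu(z)}\big]\le\big(1+4^a\,2^{dw^{1/(d-1)}-m}\big)^p\le2.
\]
Suppose that $z$ is admissible. The two points of a pair differ in the last $a$ coordinates. By averaging, some linear combination of the last $a$ columns takes different values on the two points for at least $p/2$ pairs. This combination lies in $L(Y)$, so
\[
\sum_{k\in I}v(z_k)=\sum_{i\in I'}v(y_i)
\]
for some sets $I$ and $I'$ with $\abs I\ge p/2\ge n^{d-2}/160$. Fix $I$ and $I'$. The equation prescribes the values of a diagonal $(d-1)$-linear form with $\abs I$ terms on the grid formed by $d-1$ disjoint groups of $\lfloor m/(d-1)\rfloor$ columns of $z$. By~\eqref{eqn:affine}, \eqref{eqn:diagonal}, and Lemma~\ref{lem:grid} with $s=1$, it holds with probability at most $2^{-2c_2n^{d-1}}$, where $c_2>0$ does not depend on $\gamma$. There are at most $2^w$ choices for $I$ and $I'$. By the Cauchy-Schwarz inequality, the expectation in~\eqref{eqn:lifts} is at most $2^w2^{-c_2n^{d-1}}$.

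For small $\gamma$, we have $a\le2\gamma_0m$, and so
\[
2^{(1/2-\gamma_0)mw'}\,2^{mp}\,2^{a(w'+p)}\le N^{w'/2+p}=N^{w/2}.
\]
Thus there are at most $2^{(C_1+2)w}(wN)^{w/2}2^{-c_2n^{d-1}}$ reducible null tuples. Add the irreducible ones and divide by $w!\ge(w/e)^w$ to get
\[
A_w\le N^{(1/2-\gamma_0)w}+2^{(C_1+4)w-c_2n^{d-1}}(N/w)^{w/2}.
\]
The theorem follows on taking $\gamma\le\min(\gamma_0,c_2/(C_1+5))$.
\end{proof}

\section{Large deviations for random polynomials}
\label{sec:LD}

Fix $d\ge3$, take $\gamma$ from Theorem~\ref{thm:count}, and let $t$ be the largest even integer not exceeding $\gamma n^{d-1}$. Let $P$ be uniformly distributed on $\RM(d,n)$. For fixed $k$ and arbitrary Boolean functions $h_1,\dots,h_k$, write
\[
F_j=\frac1{\sqrt N}\sum_{x\in\F_2^n}(-1)^{P(x)+h_j(x)},\qquad
\Gamma_{ij}=\frac1N\sum_{x\in\F_2^n}(-1)^{h_i(x)+h_j(x)}.
\]
Put $F=(F_1,\dots,F_k)$, and let $\cE$ be the event that $\abs{F_j}\le4\sqrt t$ for all $j$. All estimates in this section are uniform in $h_1,\dots,h_k$.

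\begin{lemma}
\label{lem:laplace}
For all sufficiently large $n$, we have $\E[F_j^t]\le t^{t/2}$, and hence $\Pr[\cE]\ge1-k4^{-t}$. Moreover, uniformly for $z\in\C^k$ with $\norm z_1\le\sqrt t/24$,
\[
\E\big[e^{z\cdot F}\,\mathbf 1_\cE\big]=\big(1+O(N^{-\gamma/2})\big)\exp\big(\tfrac12z^T\Gamma z\big)+O(2^{-t}).
\]
\end{lemma}
\begin{proof}
Theorem~\ref{thm:count} and the vanishing of $A_w$ for odd $w$ give
\begin{equation}
\sum_{w=1}^tA_w\Big(\frac tN\Big)^{w/2}\le\sum_{w\ge1}\big(\sqrt t\,N^{-\gamma}\big)^w+2^{-t}\sum_{l\ge1}\frac{(t/2)^l}{l!}=O(N^{-\gamma/2}). \label{eqn:sum}
\end{equation}
Write $z\cdot F=\sum_xa_x(-1)^{P(x)}$, where $a_x$ is linear in $z$ and $\abs{a_x}\le\norm z_1/\sqrt N$. Expanding the product of the factors $\cosh a_x+(-1)^{P(x)}\sinh a_x$ gives
\[
\E\big[e^{z\cdot F}\big]=\sum_{u\in\RM(d,n)^\perp}\;\prod_{x\in u}\sinh a_x\prod_{x\notin u}\cosh a_x.
\]
Let $M(z)$ be the sum of the terms in which $u$ has weight at most $t$. The Taylor series of $M(z)$ and $\E[e^{z\cdot F}]$ agree up to degree $t$. By~\eqref{eqn:sum}, we have $\abs{M(z)}\le2e^{t/2}$ whenever $\norm z_1\le\sqrt t$. Cauchy's estimate shows that the homogeneous part $M_l$ of degree $l$ satisfies
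\begin{equation}
\abs{M_l(z)}\le2e^{t/2}\big(\norm z_1/\sqrt t\big)^l. \label{eqn:cauchy}
\end{equation}
With $l=t$, this gives $\E[F_j^t]\le2e^{t/2}\,t!\,t^{-t/2}\le t^{t/2}$. The bound for $\Pr[\cE]$ follows from Markov's inequality.

Now let $\norm z_1\le\sqrt t/24$, and put $T=\sum_{l\le t}(z\cdot F)^l/l!$. By~\eqref{eqn:cauchy}, we have $\E[T]=M(z)+O(2^{-t})$. Write $Q=\max_j\abs{F_j}/(4\sqrt t)$, so that $\abs{z\cdot F}\le Qt/6$ and $\E[Q^t]\le k4^{-t}$. On $\cE$, we have $Q\le1$ and
\[
\abs{e^{z\cdot F}-T}\le\sum_{l>t}(e/6)^l\le2^{-t}.
\]
Outside $\cE$, we have $\abs T\le e^{t/6}Q^t$, and the mean of this bound is at most $k2^{-t}$. Therefore
\[
\E\big[e^{z\cdot F}\,\mathbf 1_\cE\big]=M(z)+O(2^{-t}).
\]
Finally, $\abs{\tanh a_x}\le2\abs{a_x}\le\sqrt{t/N}$, so~\eqref{eqn:sum} gives
\[
M(z)=\big(1+O(N^{-\gamma/2})\big)\prod_x\cosh a_x.
\]
The product equals $\exp\big(\frac12\sum_xa_x^2+O(t^2/N)\big)$, and $\sum_xa_x^2=z^T\Gamma z$.
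\end{proof}

We pass from the Laplace transform to probabilities by the standard method of exponential tilting and smoothing (compare Stone~\cite{Sto}).

\begin{lemma}
\label{lem:tail}
Suppose that $\lambda\to\infty$ and $\lambda^2=o(n^{d-1})$, and that $\abs{\Gamma_{ij}}\le n^{-d}$ for all $i\ne j$. Then
\[
\Pr[F_1\ge\lambda,\dots,F_k\ge\lambda]=(1+o(1))\bigg(\frac{e^{-\lambda^2/2}}{\lambda\sqrt{2\pi}}\bigg)^k.
\]
\end{lemma}
\begin{proof}
For a bounded function $\psi$ on $\R^k$, put
\[
\mu(\psi)=\big(\lambda\sqrt{2\pi}\,e^{-\lambda^2/2}\big)^k\,
\E\big[e^{\lambda\sum_jF_j}\,\psi(\lambda F_1-\lambda^2,\dots,\lambda F_k-\lambda^2)\,\mathbf 1_\cE\big].
\]
This is a positive linear functional. Let $\chi(y)$ equal $e^{-y}$ for $y\ge0$ and $0$ otherwise, and put $\psi_0(y)=\chi(y_1)\cdots\chi(y_k)$. The complement of $\cE$ has negligible probability by Lemma~\ref{lem:laplace}, so we have to show that $\mu(\psi_0)\to1$.

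Let $\psi$ be integrable and of the form $\psi(y)=\int\widehat\psi(\xi)e^{i\xi\cdot y}\,d\xi$, where $\widehat\psi$ is continuous with compact support. Apply Lemma~\ref{lem:laplace} with $z_j=\lambda(1+i\xi_j)$. Since $z^T\Gamma z=\sum_jz_j^2+o(1)$, we obtain
\[
\mu(\psi)=\big(\lambda\sqrt{2\pi}\big)^k\int\widehat\psi(\xi)\,(1+o(1))\,e^{-\lambda^2\norm\xi_2^2/2}\,d\xi+o(1).
\]
This tends to $(2\pi)^k\widehat\psi(0)=\int\psi$.

There are continuous integrable functions $\chi_-\le\chi\le\chi_+$ with compactly supported Fourier transforms for which $\int(\chi_+-\chi_-)$ is arbitrarily small~\cite{GV}. The function $\psi_0$ lies between
\[
\prod_j\chi_+(y_j)-\sum_j(\chi_+-\chi_-)(y_j)\prod_{l\ne j}\chi_+(y_l)\quad\text{and}\quad\prod_j\chi_+(y_j).
\]
The previous paragraph applies to both of these, and their integrals are arbitrarily close to $\int\psi_0=1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:gumbel}}
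\label{sec:proof}

For $g,g'\in\RM(r,n)$, write
\[
F_g=\frac1{\sqrt N}\sum_x(-1)^{f(x)+g(x)},\qquad\Gamma(g,g')=\frac1N\sum_x(-1)^{g(x)+g'(x)}.
\]
Then $G_r(f)=\frac12\sqrt N\max_gF_g$. Put $H=\abs{\RM(r,n)}=e^{K_n}$, so that $2^{(n/r)^r}\le H\le2^{2n^r}$.

As in~\cite{Sch}, we need to know that most pairs $g,g'$ are nearly orthogonal. By Kaufman, Lovett, and Porat~\cite[Theorem~3.1]{KLP} (see also~\cite[Lemma~2]{Sch}), there is a constant $C_r$ such that, for every $g$ and every $\delta\in(0,1/2]$,
\begin{equation}
\abs{\{g'\in\RM(r,n):\abs{\Gamma(g,g')}\ge\delta\}}\le2\,(1/\delta)^{C_rn^{r-1}}. \label{eqn:KLP}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Section~\ref{sec:LD} with $d=r+1$, so that $\gamma n^r/2\le t\le\gamma n^r$. Put $\Lambda=2^{6/\gamma}$. The moment bound in Lemma~\ref{lem:laplace} gives
\[
\Pr\big[\max_gF_g\ge\Lambda\sqrt t\,\big]\le H\Lambda^{-t}\le2^{-n^r},
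\]
which proves the upper bound.

For the lower bound, let $\beta=bn^{r/2}$, where the constant $b>0$ is so small that $2\beta\le\sqrt t/24$ and $e^{\beta^2}\le H^{1/4}$. Define
\[
Z_g=e^{\beta F_g}\,\mathbf 1_{\abs{F_g}\le4\sqrt t}\quad\text{and}\quad Z=\frac1H\sum_gZ_g.
\]
By Lemma~\ref{lem:laplace} with $k=1$, we have $\E[Z]=(1+O(N^{-\gamma/2}))e^{\beta^2/2}$.

By~\eqref{eqn:KLP}, there is a constant $\alpha\in(0,\gamma)$ such that $\abs{\Gamma(g,g')}\le N^{-\alpha}$ for all but a proportion $H^{-1/2}$ of the pairs $(g,g')$. For these pairs, Lemma~\ref{lem:laplace} with $k=2$ gives
\[
\E[Z_gZ_{g'}]=\big(1+O(N^{-\alpha/2})\big)e^{\beta^2}.
\]
For the others, it gives $\E[Z_gZ_{g'}]\le2e^{2\beta^2}$. Hence the variance of $Z$ is $O(N^{-\alpha/2}+H^{-1/4})\,\E[Z]^2$. By Chebyshev's inequality, $Z\ge\frac12e^{\beta^2/2}$ with probability $1-O(N^{-\alpha/2})$. Since $Z\le\exp(\beta\max_gF_g)$, this event implies $\max_gF_g\ge\beta/3$ for large $n$.
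\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
We may condition on the coset of $\RM(r+2,n)$ that contains $f_n$. It therefore suffices to treat the degree $d=r+2$, with estimates that are uniform in $h_n$. Define $\lambda>0$ by
\[
\lambda^2/2=K_n-\tfrac12\log(4\pi K_n)+x.
\]
Then $\lambda^2=\Theta(n^r)=o(n^{d-1})$ and $He^{-\lambda^2/2}/(\lambda\sqrt{2\pi})\to e^{-x}$. Let $W$ be the number of $g\in\RM(r,n)$ with $F_g\ge\lambda$. Its $k$-th factorial moment is
\begin{equation}
\sum_{g_1,\dots,g_k\text{ distinct}}\Pr[F_{g_1}\ge\lambda,\dots,F_{g_k}\ge\lambda]. \label{eqn:factorial}
\end{equation}

To each tuple $(g_1,\dots,g_k)$, attach the graph on $\{1,\dots,k\}$ in which $i$ and $j$ are adjacent if $\abs{\Gamma(g_i,g_j)}>n^{-d}$. By~\eqref{eqn:KLP}, the number of tuples whose graph has $l$ components is at most
\begin{equation}
H^l\,e^{O(n^{r-1}\log n)}. \label{eqn:tuples}
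\end{equation}
So $(1+o(1))H^k$ tuples have no edge. By Lemma~\ref{lem:tail}, they contribute $e^{-kx}+o(1)$ to~\eqref{eqn:factorial}.

Now take a tuple of distinct functions whose graph has $l<k$ components. The minimum distance of $\RM(r,n)$ is $2^{n-r}$, so $\Gamma(g_i,g_j)\le\rho$ for $i\ne j$, where $\rho=1-2^{1-r}$. Put $z_i=\lambda/(1+\rho)$ at two vertices of one component, put $z_i=\lambda$ at one vertex of every other component, and put $z_i=0$ elsewhere. Then
\[
\tfrac12z^T\Gamma z-\lambda\sum_iz_i\le-(l-1)\frac{\lambda^2}2-\frac{\lambda^2}{1+\rho}+o(1)=-\frac{l\lambda^2}2-\kappa\lambda^2+o(1),
\]
where $\kappa=1/(1+\rho)-1/2>0$. By Markov's inequality and Lemma~\ref{lem:laplace}, the corresponding term of~\eqref{eqn:factorial} is
\[
O\big(e^{-l\lambda^2/2-\kappa\lambda^2}+2^{-t}\big).
\]
We have $He^{-\lambda^2/2}=O(\lambda)$, $\lambda^2=\Theta(n^r)$, and $t=\Theta(n^{r+1})$. In view of~\eqref{eqn:tuples}, all these terms together contribute $o(1)$.

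Thus~\eqref{eqn:factorial} tends to $e^{-kx}$ for every $k$, and $W$ converges in distribution to a Poisson variable with mean $e^{-x}$. In particular, $\Pr[W=0]\to\exp(-e^{-x})$. The event $W=0$ is the event that $G_r(f_n)^2/2^{n-1}<\lambda^2/2$. Since the limit is continuous in $x$, the theorem follows.
\end{proof}

\end{document}
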